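# A short proof of the oracle inequality for minmax median-of-means selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon, Lecué and Lerasle proved an oracle inequality for selecting among finitely many regression estimators from heavy-tailed, corrupted data. We give a short, self-contained proof with the same constants in the risk bound and twice the exponent in the failure probability. The median is bounded pointwise by a product over the uncorrupted blocks, and the expectation of that product factorizes. Markov's inequality is the only tail inequality used.

## 1. Setting and statement

We use the setting of [1]. Numbered statements from [1] refer to its arXiv version.

**Risk.** Let $(X,Y)\sim P$ take values in $\mathbb X\times\mathbb R$, with $\mathbb EY^2<\infty$. Write $Pg=\mathbb E\,g(X,Y)$ and $\|g\|=(Pg^2)^{1/2}$. Let $F$ be a linear subspace of $L^2(P_X)$, let $\gamma(f)(x,y)=(y-f(x))^2$, and let $f^*$ minimize $P\gamma(f)$ over $F$. The residual $\xi=Y-f^*(X)$ is orthogonal to $F$, so the excess risk is
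$$\ell(f):=P[\gamma(f)-\gamma(f^*)]=\|f-f^*\|^2 .$$
Assumption 1 of [1] says that, for some $\chi,\sigma>0$,
$$\|u^2\|\le\chi^2\|u\|^2\quad\text{and}\quad\|\xi u\|\le\sigma\|u\|\qquad\text{for all }u\in F.\tag{A}$$

**Data.** The observations $(X_i,Y_i)$ are indexed by $[N]=\mathcal I\sqcup\mathcal O$, a fixed but unknown partition. Those indexed by $\mathcal I$ are i.i.d. with law $P$ and are called informative. The others are outliers. For each $m$ in a finite set $\mathcal M$, a candidate $\hat f_m\in F$ is a measurable function of the observations in a training set $B_m\subset[N]$, with $|B_m|<N/4$. Write $\ell_m=\ell(\hat f_m)$.

**Selection.** Fix an integer $1\le V\le N/8$. For each ordered pair $(m,m')$, fix $V$ disjoint test blocks
$$T_v^{(m,m')}\subset[N]\setminus(B_m\cup B_{m'}),\qquad |T_v^{(m,m')}|\ge\frac N{4V},\qquad v\in[V].$$
A block is *clean* if it is contained in $\mathcal I$. With $P_T$ denoting the empirical mean over $T$, set
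$$\mathcal T(m,m')=\operatorname*{med}_{v\in[V]}P_{T_v^{(m,m')}}\big[\gamma(\hat f_m)-\gamma(\hat f_{m'})\big],\qquad
\hat m\in\operatorname*{argmin}_{m\in\mathcal M}\ \max_{m'\in\mathcal M}\mathcal T(m,m').$$
A median of $V$ numbers is any $\mu$ such that at least $V/2$ of them are $\ge\mu$ and at least $V/2$ are $\le\mu$. Any measurable choice of medians and of $\hat m$ is allowed.

**Hold-out convention.** For each pair $(m,m')$, the observations in its clean test blocks, taken together, are independent of the observations in $B_m\cup B_{m'}$. This is automatic when the outliers are deterministic or independent of the informative data. Outliers outside the training sets may depend on the data in any way. The convention is implicit in [1], where it is used in the proofs of Lemmas B.1 and B.2. Section 5 shows that the theorem is false without it.

**Theorem.** *Assume (A) and $V\ge3|\mathcal O|$. With probability at least $1-|\mathcal M|^2e^{-V/24}$, simultaneously for all $\varepsilon>0$,*
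$$(1-a)\,\ell_{\hat m}\le(1+3a)\min_{m\in\mathcal M}\ell_m+2b,\tag{1}$$
*where*
$$a=8\chi^2\sqrt{\frac{2V}N}+2\sqrt2\,\varepsilon,\qquad b=\frac{64V\sigma^2}{N\varepsilon}.$$

The main theorem of [1] (Theorem 3.2, "Robust oracle inequality") is this statement with probability larger than $1-|\mathcal M|^2e^{-V/48}$. It follows at once.

## 2. Previous work and what is new

Median-of-means estimators go back to [2, 3, 4]. Lugosi and Mendelson [5] used them for pairwise comparisons in regression. The minmax formulation comes from Audibert and Catoni [6] and Lecué and Lerasle [7].

The only previous proof of (1) that I know is that of Kwon, Lecué and Lerasle [1]. It consists of four lemmas and a concluding argument:

- Lemma B.1 bounds a conditional variance by a quantity $C_{m,m'}$.
- Lemma B.2 applies Chebyshev's inequality to each clean block, applies Hoeffding's inequality to the resulting indicators, and passes to the median.
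- Lemmas B.3 and B.4 split $\sqrt{C_{m,m'}}$ into contributions of the two candidates, linearize them, and change parameters.
- Section C.1 uses the minmax property.

Two related analyses prove different statements. Lugosi and Mendelson [8] give a short deterministic treatment of the minmax estimator over a convex class containing $f^*$, taking the probabilistic estimates from [5]. Takatsu, Zhang and Kuchibhotla [9] study minmax median-of-means selection on a single hold-out sample, under a sup-norm bound on the candidates.

The proof below is simpler than that of [1] in two ways.

1. **One expectation replaces the two-stage concentration argument.** The pointwise inequality (2) below handles the median and the outliers together. No blockwise probability estimates, indicator variables or binomial tail bounds are needed.
2. **The error scale is additive from the start.** We bound the $L^2$ norm of each candidate's excess loss. The triangle inequality then gives the scale $s_m+s_{m'}$ for a pair, so $C_{m,m'}$ need not be formed or taken apart.

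The union bound over pairs and the final minmax comparison are those of [1].

Tail bounds of the type in our lemma are known. The usual proofs combine Chebyshev's inequality with a binomial estimate; see [10, Lemma 4.1] and, with outliers, [11]. Moment bounds for medians appear in [12]. Applying Markov's inequality to a product is the idea of Chernoff's method, and Catoni [13] uses quadratic factors to analyze a different mean estimator. The contribution here is the direct bound (2) and the resulting proof of (1). The better exponent and the extension in Section 4 are by-products.

## 3. The proof

**Lemma.** *Let $\mu$ be a median of real random variables $D_1,\dots,D_V$, and let $s\ge0$. Suppose that, for a fixed set $C\subset[V]$ of size $c\ge2V/3$, the variables $(D_v)_{v\in C}$ are independent and satisfy $\mathbb ED_v^2\le s^2$. Then*
$$\mathbb P\big(|\mu|>\sqrt{20}\,s\big)\le e^{-V/24}.$$

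*Proof.* If $s=0$, then almost surely more than half of the $D_v$ vanish, and $\mu=0$. Otherwise, rescale so that $s=1$.

At least $V/2$ indices satisfy $|D_v|\ge|\mu|$, and at least $c-V/2\ge c/4$ of them lie in $C$. Hence
$$(1+\mu^2)^{c/4}\le\prod_{v\in C}(1+D_v^2).\tag{2}$$
By independence, the product has expectation at most $2^c$. Markov's inequality and $(21/16)^4>e$ give
$$\mathbb P(\mu^2>20)\le\frac{2^c}{21^{c/4}}=\Big(\frac{16}{21}\Big)^{c/4}\le e^{-c/16}\le e^{-V/24}.\qquad\square$$

*Proof of the theorem.* Put $u_m=\hat f_m-f^*$ and $g_m=\gamma(\hat f_m)-\gamma(f^*)=u_m^2-2\xi u_m$. Then $Pg_m=\ell_m$, and (A) gives
$$s_m:=\sqrt{4V/N}\,\|g_m\|\le\sqrt{4V/N}\,\big(\chi^2\ell_m+2\sigma\sqrt{\ell_m}\big).\tag{3}$$

Fix a pair $(m,m')$, condition on the observations in $B_m\cup B_{m'}$, and let
$$D_v=\big(P_{T_v^{(m,m')}}-P\big)(g_m-g_{m'}).$$
At least $V-|\mathcal O|\ge2V/3$ blocks are clean. For these blocks the $D_v$ are conditionally independent, with conditional second moments at most $(4V/N)\|g_m-g_{m'}\|^2\le(s_m+s_{m'})^2$. Moreover, $\mathcal T(m,m')-(\ell_m-\ell_{m'})$ is a median of $D_1,\dots,D_V$.

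Apply the lemma, integrate over the training data, and take a union bound over pairs. With probability at least $1-|\mathcal M|^2e^{-V/24}$,
$$|\mathcal T(m,m')-(\ell_m-\ell_{m'})|\le\sqrt{20}\,(s_m+s_{m'})\qquad\text{for all }m,m'.\tag{4}$$

Work on this event, which does not depend on $\varepsilon$, and let $\varepsilon>0$. By (3) and $2\sqrt{xy}\le x+y$,
$$\sqrt{20}\,s_m\le\chi^2\sqrt{\frac{80V}N}\,\ell_m+2\sqrt{\frac{5\varepsilon\ell_m}2\cdot\frac b2}\le a\ell_m+\frac b2,\tag{5}$$
since $\sqrt{80}\le8\sqrt2$ and $5/2\le2\sqrt2$.

If $a\ge1$, then (1) is trivial. Otherwise let $o$ minimize $\ell_m$. By (4), (5) and the definition of $\hat m$,
$$\begin{aligned}
(1-a)\ell_{\hat m}-(1+a)\ell_o-b&\le\mathcal T(\hat m,o)\le\max_m\mathcal T(o,m)\\
&\le\max_m\big\{(1+a)\ell_o-(1-a)\ell_m+b\big\}=2a\ell_o+b.
\end{aligned}$$
This is (1). $\square$

The proof is now complete. The next two sections are complements and are not used in it.

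## 4. Any confidence level, and more outliers

The same argument needs only a strict majority of clean blocks, and it gives every confidence level for a fixed $V$.

**Proposition.** *Assume (A) and $|\mathcal O|<V/2$, and let $t\ge1$. With probability at least*
$$1-|\mathcal M|^2\,\frac{2^{V-|\mathcal O|}}{(1+t^2)^{V/2-|\mathcal O|}},$$
*inequality (1) holds for all $\varepsilon>0$ with $a$ and $b$ replaced by*
$$a'=2t\chi^2\sqrt{V/N}+\varepsilon,\qquad b'=\frac{8t^2\sigma^2V}{N\varepsilon}.$$

*Proof.* The number of clean blocks satisfies $c\ge V-|\mathcal O|>V/2$. In (2), keep the exponent $c-V/2$ instead of $c/4$. Markov's inequality then gives
$$\mathbb P(|\mu|>ts)\le2^c(1+t^2)^{V/2-c}.$$
The right side is nonincreasing in $c$ because $t\ge1$. So, with the stated probability, (4) holds with $t$ in place of $\sqrt{20}$. By (3),
$$ts_m\le2t\chi^2\sqrt{V/N}\,\ell_m+2\sqrt{\varepsilon\ell_m\cdot b'/2}\le a'\ell_m+b'/2.$$
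This replaces (5), and the last step is unchanged. $\square$

## 5. The hold-out convention cannot be dropped

The phrase "no assumption is granted on outliers" in [1] might suggest that a training outlier may depend on the test data. Under that reading, (1) can fail with probability one.

Take $N=10^6$, $V=100$ and $d=2^N$. Let $X$ be uniform on $\{-1,1\}^d$, let $Y=0$, and let $F$ consist of the linear forms. Then $f^*=0$. Assumption (A) holds with $\chi^4=3$ and $\sigma=1$, because $\xi=0$ and
$$\mathbb E\langle\beta,X\rangle^4=3\Big(\sum_j\beta_j^2\Big)^2-2\sum_j\beta_j^4 .$$

Let $\mathcal M=\{1,2\}$ and $\mathcal O=B_1=B_2=\{1\}$. The matrix with rows $X_2,\dots,X_N$ has $2^N$ columns, but only $2^{N-1}$ different columns are possible. So two columns $j<k$ coincide; take the first such pair. Let the outlier have $Y_1=0$, and let $X_1$ equal $-1$ exactly in coordinates $j$ and $k$.

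The first algorithm outputs $\hat f_1(x)=x^{(1)}$, the first coordinate. The second reads $j$ and $k$ from the outlier and outputs $\hat f_2(x)=2(x^{(j)}-x^{(k)})$. Thus $\ell_1=1$ and $\ell_2=8$.

On every informative observation, $\hat f_1$ has loss $1$ and $\hat f_2$ has loss $0$. Hence $\mathcal T(1,2)=1$, $\mathcal T(2,1)=-1$ and $\hat m=2$, whatever the test blocks.

For $\varepsilon=0.1$ we have $a=0.08\sqrt6+0.2\sqrt2<1/2$ and $b=0.064$. The left side of (1) exceeds $4$ and the right side is less than $3$. So (1) always fails, although $1-4e^{-100/48}>0$. The theorem of [1] therefore has to be read with an independence condition, and the one in Section 1 is exactly what its original proof uses.
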